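\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Exact Spin Susceptibility of the Skyrmion Liquid in SU(2)-invariant Quantum Hall Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Coulomb and Zeeman energies are included in the one-loop theory of the Skyrmion liquid. We prove that, as the Coulomb length goes to zero, the liquid tends to an explicit rotationally invariant ensemble. A finite anomaly distinguishes this ensemble from that of free Dirac fermions of mass $m$. Its spin correlation function is non-negative, and the integral of this function over a sphere of area $V$ is exactly $V/(1+m^2V/4\pi)$. The magnetization is bounded from both sides at every Zeeman coupling, uniformly in $V$.
\end{abstract}

In a number of quantum Hall systems the electrons have a two-valued internal index whose SU(2) symmetry is almost unbroken. In GaAs it is the spin, whose Zeeman splitting is small and can be tuned by pressure. In silicon inversion layers it is the valley index. Exchange makes such a system ferromagnetic at $\nu=1$, and extra charge enters as Skyrmions, that is, as topological textures of the unit vector field ${\bf n}$ \cite{sondhi}. The resulting loss of polarization is seen in the Knight shift \cite{barrett}.

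Green, Kogan and Tsvelik \cite{gkt} described the Skyrmion liquid by the one-loop instanton gas of the O(3) sigma model \cite{ffs,bl}, whose partition function is that of free Dirac fermions of mass $m$. They set the Zeeman energy to zero and assumed that the Coulomb repulsion does no more than supply a short-distance cut-off $\lambda$. From this they inferred a correlation length $\sim m^{-1}$, without calculating a spin correlation function. Their later paper \cite{gkt2} treats the Skyrmion crystal and its melting at finite Zeeman coupling. The magnetization of the liquid was found in a mean-field approximation by Rodriguez \cite{rodriguez}. Diakonov and Maul \cite{dm} studied the instanton gas numerically, with a cut-off on the distances between the instanton coordinates. Recently Nguyen \cite{nguyen} has argued that the fermions do not capture all correlations of this gas, since its chiral currents are separately conserved and have power-law correlations.

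Here we keep the actual $1/r$ interaction of the topological charge and take the limit $\lambda\to0$ with no further approximation. The interaction does not disappear in this limit. It leaves a potential with a universal coefficient, and this potential makes the liquid a paramagnet whose susceptibility can be found exactly. We also show that no cut-off on the instanton coordinates can give an isotropic paramagnet.

Let us first define the model. We work on a sphere of area $V$ and, in intermediate formulas, take its diameter as the unit of length. In a stereographic coordinate $z$ the normalized area and the chordal distance are
\[
d\sigma=\frac{d^2z}{\pi(1+|z|^2)^2},\qquad
\delta(z,z')=\frac{|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}} .
\]
A bar denotes the average over $\sigma$. The textures of charge $N$ with the least exchange energy are the rational functions \cite{bp}
\begin{equation}
w=h\prod_{i=1}^N\frac{z-a_i}{z-b_i},\qquad
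n^x+in^y=\frac{2w}{1+|w|^2},\qquad n^z=\frac{1-|w|^2}{1+|w|^2}.
\end{equation}
Their charge distribution and dimensionless Coulomb energy are
\begin{equation}
dQ=\omega^2d\sigma,\qquad \omega=\frac{(1+|z|^2)|w'|}{1+|w|^2},\qquad
U=\frac12\iint\frac{dQ(z)\,dQ(z')}{\delta(z,z')} .
\end{equation}
We take the one-loop weight of Refs.~\cite{ffs,bl} in its spherical form,
\begin{equation}
d\mu_N=\frac{e^{-2S}}{(N!)^2}\,\frac{d^2h}{\pi}\,
\frac{\prod_{i<j}|a_i-a_j|^2|b_i-b_j|^2}{\prod_{i,j}|a_i-b_j|^2}
\prod_i\frac{d^2a_i}{\pi}\,d\sigma(b_i), \label{mu}
\end{equation}
where $S=\overline{\ln(1+|w|^2)}$. If all $a_i,b_i$ lie near the origin, then $e^{-2S}\to(1+|h|^2)^{-2}$ and the planar weight of Ref.~\cite{gkt} is recovered. For $w=P_1/P_2$, with the polynomials taken up to a common constant factor, (\ref{mu}) is proportional to
\[
dP_1\,dP_2\,|{\rm Res}(P_1,P_2)|^{-2}\exp\big[-2\,\overline{\ln(|P_1|^2+|P_2|^2)}\,\big],
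\]
where Res is the resultant. This form shows that $\mu_N$ is invariant under rotations of the spins and of the sphere. The grand canonical sum with an observable $F[{\bf n}]$ is
\begin{equation}
Z_\eta[F]=\sum_{N\ge0}\zeta^N\int d\mu_N\,e^{-\eta U}F,\qquad
\zeta=\frac{m^2V}{4\pi},\qquad \eta=\lambda\sqrt{\frac{\pi}{V}} . \label{Z}
\end{equation}
Here $\lambda=e^2/\epsilon T$ for Skyrmions of charge $e$. A fixed uniform background charge would only shift the chemical potential. The Zeeman energy density $-THn^z$ contributes a factor $\exp(\beta\overline{n^z})$, where $\beta=HV\ge0$.

There are three results. To state the first, let $\mathbb E$ be the average over a Poisson process of pairs $(b_i,r_i)$, with $r_i$ complex, whose intensity is
\begin{equation}
\zeta\,d\sigma(b)\,e^{-|r|^2}\frac{d^2r}{\pi|r|^2}. \label{poisson}
\end{equation}
Put
\begin{equation}
w(z)=w_0+\sum_ir_i\,g(z,b_i),\qquad g(z,b)=\frac{1+b^*z}{z-b},\qquad X=\sum_i|r_i|^2 . \label{w}
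\end{equation}
There are infinitely many poles. The series converges in $L^1(\sigma)$, because $\overline{|g|}=\pi/2$ and $\mathbb E\sum|r_i|<\infty$. We shall prove that, for every $\zeta>0$ and every bounded $F[{\bf n}]$ which is continuous in $L^1(\sigma)$,
\begin{equation}
\lim_{\eta\to0}e^{3\gamma\zeta}(\kappa\eta)^{2\zeta}Z_\eta[F]
={\cal Z}[F]\equiv\int\frac{d^2w_0}{\pi}\,\mathbb E\big[e^{X-2(1+\zeta)S}F\big], \label{limit}
\end{equation}
with $0<{\cal Z}[1]<\infty$. Here $\kappa=3\pi^2/64$ and $\gamma$ is Euler's constant. Averages in the limiting liquid are written
\[
\langle F\rangle={\cal Z}\big[Fe^{\beta\overline{n^z}}\big]\big/{\cal Z}\big[e^{\beta\overline{n^z}}\big].
\]

The second result concerns $G({\bf x},{\bf y})=\langle{\bf n}({\bf x})\cdot{\bf n}({\bf y})\rangle$ at $H=0$. In ordinary units,
\begin{equation}
G\ge0\ \ \mbox{almost everywhere},\qquad
\chi\equiv\int d^2y\,G({\bf x},{\bf y})=\frac{V}{1+m^2V/4\pi}. \label{chi}
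\end{equation}
Thus $\chi\to4\pi/m^2$ as $V\to\infty$.

The third result concerns the magnetization $M=\langle\overline{n^z}\rangle$ as a function of $u=\chi H$. For all $V$ and all $u>0$,
\begin{equation}
\Phi(u)\le M\le\frac{\sqrt{1+u^2}-1}{u},\qquad
\Phi(u)=1+\frac2u-\frac{2(1+u)}{u^2}\ln(1+u), \label{M1}
\end{equation}
and in addition
\begin{equation}
M\le-\Phi(-u)\qquad\mbox{for }u<1. \label{M2}
\end{equation}
Since $\Phi(u)=u/3+O(u^2)$, the initial slope of $M(H)$ in a large system is $4\pi/3m^2$, whichever of the limits $V\to\infty$ and $H\to0$ is taken first.

We begin the proof of (\ref{limit}) by writing each rational function in the form (\ref{w}). Coordinates of this kind are familiar from the theory of monopoles \cite{ah}. We have
\[
r_i(1+|b_i|^2)=h\,\frac{\prod_j(b_i-a_j)}{\prod_{j\ne i}(b_i-b_j)},\qquad w_0=h-\sum_ir_ib_i^* .
\]
At fixed $h$ and $b$, the $r_i$ determine the $a_j$ up to order, and $\partial\ln r_i/\partial a_j=1/(a_j-b_i)$. By Cauchy's determinant formula, the ratio of products in (\ref{mu}) is just the Jacobian of this change of variables. Hence
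\begin{equation}
d\mu_N=\frac{e^{-2S}}{N!}\,\frac{d^2w_0}{\pi}\prod_{i=1}^N d\sigma(b_i)\frac{d^2r_i}{\pi|r_i|^2}. \label{free}
\end{equation}
Note that $w_0=\overline w$ and $\omega(b_i)=1/|r_i|$. Define
\[
\tau_i=\frac{\kappa\eta}{|r_i|},\qquad Y=\sum_i\tau_i ,
\]
and let $\mathbb E_\eta$ refer to the Poisson process whose intensity is (\ref{poisson}) multiplied by $e^{-\kappa\eta/|r|}$. Its mean number of points is $\zeta I$, where
\[
I=2\int_0^\infty\frac{dr}{r}\,e^{-r^2-\kappa\eta/r}=-2\ln(\kappa\eta)-3\gamma+o(1).
\]
Equation (\ref{free}) gives the exact representation
\begin{equation}
e^{-\zeta I}Z_\eta[F]=\int\frac{d^2w_0}{\pi}\,\mathbb E_\eta\big[e^{X+Y-\eta U-2S}F\big]. \label{rep}
\end{equation}

To pass to the limit in (\ref{rep}) we must control large $X$, $Y$ and $w_0$. We use Dufresnoy's theorem \cite{hayman}: if $w$ is meromorphic in $|z|<s$ and the charge $Q(s)$ of this disc is less than one, then $s^2\omega(0)^2\le Q(s)/(1-Q(s))$. In all cases, therefore, $Q(s)\ge s^2\omega(0)^2/(1+s^2\omega(0)^2)$. It follows that
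\[
\int\frac{dQ(z)}{\delta(0,z)}\ge\int\frac{dQ(z)}{|z|}=\int_0^\infty\frac{Q(s)}{s^2}\,ds\ge\frac\pi2\,\omega(0).
\]
Any point can be rotated to the origin, so $U\ge\frac\pi4\int\omega\,dQ\ge\kappa\int\omega\,dQ$.

For a point $c$ of the spin sphere put
\[
X(c)=\sum_{w(z)=c}\omega(z)^{-2},\qquad Y(c)=\kappa\eta\sum_{w(z)=c}\omega(z),
\]
so that $X=X(\infty)$ and $Y=Y(\infty)$. The change of variables $c=w(z)$ gives
\begin{equation}
\int X(c)\,d\sigma(c)\le1,\qquad \int Y(c)\,d\sigma(c)=\kappa\eta\int\omega\,dQ\le\eta U. \label{area}
\end{equation}
By Jensen's inequality $e^{-\eta U}\le\int d\sigma(c)\,e^{1-X(c)-Y(c)}$. Since $\mu_N$ is invariant under spin rotations, every $c$ contributes to its integral exactly as $c=\infty$ does. A second use of Jensen's inequality gives
\[
\int\frac{d^2w_0}{\pi}\,e^{-2S}\le\int d\sigma(z)\int\frac{d^2w_0}{\pi(1+|w(z)|^2)^2}=1 .
\]
Together with (\ref{free}), these bounds yield $Z_\eta[1]\le e^{1+\zeta I}$.

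The same invariance, combined with (\ref{area}), gives
\[
Z_\eta[X]\le Z_\eta[1],\qquad Z_\eta[Y]\le Z_\eta[\eta U]\le Z_{\eta/2}[1].
\]
It also makes each spin uniformly distributed, so that $Z_\eta[|w_0|]\le Z_\eta[\,\overline{|w|}\,]=\frac\pi2Z_\eta[1]$. As $I(\eta/2)-I(\eta)$ is bounded, we obtain
\begin{equation}
e^{-\zeta I}Z_\eta\big[1+X+Y+|w_0|\big]\le C(\zeta) \label{tight}
\end{equation}
for all small $\eta$.

Next we evaluate $\eta U$ on a typical configuration of $\mathbb E_\eta$, at fixed $w_0$. Let $L=\ln(1/\eta)$. With probability tending to one,
\[
N\le L^2,\qquad \eta/L\le|r_i|\le L,\qquad \delta(b_i,b_j)\ge L^{-2}\quad(i\ne j).
\]
The last condition holds because the mean number of closer pairs is $O(L^{-2})$. We assume all three, and write $\Lambda$ for any quantity bounded by a constant times a fixed power of $L$.

Near $b_i$ we use the rotated coordinate $x=1/g(z,b_i)$, in which $w=r_i/x+v_i(x)$. The kernel satisfies $|g|\le\delta^{-1}$ and $(1+|z|^2)|\partial_zg|=\delta^{-2}$. Hence $|v_i|$ and $|v_i'|$ are at most $\Lambda$ in the disc $|x|<L^{-2}/4$, and $\omega\le\Lambda$ outside all these discs. Inside such a disc, the inequality $1+|r_i/x|^2\le2(1+|w|^2)(1+|v_i|^2)$ gives
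\begin{equation}
\omega\le\Lambda\Big(1+\frac{|r_i|}{|x|^2+|r_i|^2}\Big). \label{omega}
\end{equation}

Call a pole small if $|r_i|<\eta^{1/2}$, and large otherwise. The core of a small pole is the disc $|x|<|r_i|\eta^{-1/8}$. By (\ref{omega}), $\omega\le\Lambda\eta^{-3/4}$ outside the cores. The charge outside the cores therefore creates a potential which is everywhere at most $\Lambda\eta^{-3/4}$, as one sees by splitting the integral at the distance $\eta^{3/4}$. All terms of $\eta U$ which involve this charge add up to at most $\Lambda\eta^{1/4}$. The interaction between different cores contributes at most $\Lambda\eta$. Only the self-energies of the cores remain.

In a core $|x|\le\eta^{3/8}$ and $|x|^2/|r_i|\le\eta^{1/4}$. We may thus replace $v_i(x)$ by $v=v_i(0)$, and $\delta$ by the planar distance, with a relative error $\Lambda\eta^{1/4}$. The charge of the texture $r_i/x+v$ is
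\begin{equation}
\frac{\rho^2\,d^2x}{\pi(|x-x_0|^2+\rho^2)^2},\qquad
\rho=\frac{|r_i|}{1+|v|^2},\qquad |x_0|\le\frac{|r_i|}{2}. \label{size}
\end{equation}
Its form factor is $k\rho K_1(k\rho)$, so its self-energy is
\[
\frac1{2\rho}\int_0^\infty t^2K_1(t)^2\,dt=\frac{\kappa}{\rho}.
\]
Its potential is $O(1/\rho)$, and only a fraction $O(\eta^{1/4})$ of it lies outside the core. Restricting it to the core therefore changes the self-energy by a relative amount $O(\eta^{1/4})$.

Let $w_>$ be the sum (\ref{w}) with the small poles omitted. Then $|v_i(0)-w_>(b_i)|\le\Lambda\eta^{1/2}$ for a small pole, and $\tau_i\le L$. We conclude that
\begin{equation}
\eta U=\sum_{\rm small}\tau_i\big(1+|w_>(b_i)|^2\big)+O(\Lambda\eta^{1/4}). \label{energy}
\end{equation}
The contributions of the large poles to $Y$, and of the small poles to $X$ and to $\overline{|w-w_>|}$, are at most $\Lambda\eta^{1/2}$.

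The large and the small poles form independent Poisson processes. Up to an intensity of total mass $O(\eta^{1/2})$, the former is the process (\ref{poisson}) restricted to $|r|\ge\eta^{1/2}$. With the same accuracy the latter, in the variables $(y,\tau)=(b,\kappa\eta/|r|)$, is the restriction to $\tau>\kappa\eta^{1/2}$ of the gamma process with intensity $2\zeta\,d\sigma(y)\,e^{-\tau}d\tau/\tau$. We can therefore couple them to these two fixed processes, so that they agree with the restrictions with probability tending to one. For $f\ge0$, the gamma process satisfies
\begin{equation}
\mathbb E\,e^{-\sum_j\tau_jf(y_j)}
=\exp\Big[-2\zeta\int d\sigma\int_0^\infty\frac{d\tau}{\tau}\,e^{-\tau}(1-e^{-\tau f})\Big]
=e^{-2\zeta\,\overline{\ln(1+f)}} . \label{gamma}
\end{equation}

In this coupling $w_>$ tends in $L^1$ to the infinite sum $w$. Apply (\ref{gamma}) to multiples of $|w|^2$ and to $|w-w_>|^2$, using $\ln(1+s^2)\le s$. This shows that $\sum\tau_j|w(y_j)|^2$ is finite and that $\sum\tau_j|w(y_j)-w_>(y_j)|^2\to0$ in probability. Hence, by (\ref{energy}),
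\[
Y-\eta U\to-\sum_j\tau_j|w(y_j)|^2
\]
in probability. The quantities $X$ and $Y$ converge as well. So do $S$ and $F$, because $\ln(1+|w|^2)$ and ${\bf n}$ are Lipschitz functions of $w$.

Now insert in (\ref{rep}) the factor $\theta((X+Y+|w_0|)/K)$, where $\theta$ is continuous and non-increasing, equals 1 on $[0,1]$ and vanishes beyond 2. By (\ref{tight}) the error is $O(1/K)$, uniformly in $\eta$. With this factor the integrand is bounded and $|w_0|\le2K$, so we may let $\eta\to0$ under the integral. We then let $K\to\infty$. For $F=1$ monotone convergence and (\ref{tight}) give a finite positive limit, and for general $F$ dominated convergence applies. Finally, by (\ref{gamma}), the average of $\exp[-\sum\tau_j|w(y_j)|^2]$ over the gamma process is $e^{-2\zeta S}$. This proves (\ref{limit}). Being a limit of invariant ensembles, ${\cal Z}$ is invariant under rotations of the spins and of the sphere.

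The argument also gives the density. The truncated measure has a bounded density with respect to the Poisson measure, so $N/\zeta I\to1$ in probability in the interacting ensemble too. To leading logarithmic order in $\lambda$, the density $q=N/V$ therefore obeys
\begin{equation}
q\simeq\frac{m^2}{4\pi}\ln\frac1{q\lambda^2}. \label{q}
\end{equation}
Up to the numerical coefficient this is the relation of Ref.~\cite{gkt}.

Let us turn to the susceptibility. The transformation $w\to e^{-t}w$ is one of the non-compact elements of SL(2,C). Its generator $D$ acts as
\[
Dn^z=1-(n^z)^2,\qquad DS=\overline{n^z}-1 .
\]
The substitution $r_i\to e^{-t}r_i$ multiplies the intensity (\ref{poisson}) by $\exp[(1-e^{2t})|r|^2]$. The rescaled process thus has the density
\begin{equation}
\exp\Big[(1-e^{2t})X-\zeta\int_0^\infty\frac{ds}{s}\big(e^{-e^{2t}s}-e^{-s}\big)\Big]
=e^{(1-e^{2t})X+2\zeta t} \label{scale}
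\end{equation}
with respect to the original one. This is the known scaling property of the gamma process \cite{tvy}. Including the Jacobian of $w_0$, we find for any integrable functional $W$
\[
\int d^2w_0\,\mathbb E\big[e^XW(e^{-t}w)\big]=e^{At}\int d^2w_0\,\mathbb E\big[e^XW(w)\big],\qquad A=2(1+\zeta).
\]

Take $W=F\exp(-AS+\beta\overline{n^z})$, where $F=\overline{f(n^z)}$ with $f$ smooth, and differentiate at $t=0$. This is allowed because $DF$, $DS$ and $Dn^z$ are bounded. The result is the Ward identity
\begin{equation}
\langle DF\rangle=\Big\langle F\,\Big(A\,\overline{n^z}-\beta\,\overline{1-(n^z)^2}\Big)\Big\rangle . \label{ward}
\end{equation}
At $\beta=0$ the choice $F=\overline{n^z}$ gives $A\langle(\overline{n^z})^2\rangle=2/3$, by isotropy. Hence $\langle|\overline{\bf n}|^2\rangle=1/(1+\zeta)$, which is the sum rule in (\ref{chi}).

Suppose now that $e^{-\eta U}$ in (\ref{Z}) is replaced by any cut-off which makes the sum converge and depends only on the $a_i$ and $b_i$. This covers a hard core, a smoothed logarithm and a regularized fermion propagator. The transformation $w\to e^{-t}w$ then changes only $h$, and we obtain (\ref{ward}) with $A=2$, whatever the area. In zero field this means
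\begin{equation}
\big\langle(\overline{n^z})^2\big\rangle=\tfrac12\big\langle\overline{1-(n^z)^2}\big\rangle . \label{dirac}
\end{equation}
If such an ensemble is isotropic, then $\langle|\overline{\bf n}|^2\rangle=1$ and it is fully ordered. If its mean spin vanishes as $V\to\infty$, its spins collapse onto the directions $\pm z$. It is never an isotropic paramagnet.

The reason for the difference is visible in (\ref{size}). A small Skyrmion in a background $v$ has $|a-b|\approx|r|/|v|=\rho\,(|v|+|v|^{-1})$. The Coulomb energy restricts $\rho$, so the cut-off it imposes on $|a-b|$ depends on the local direction of the spin. The integral over sizes is logarithmic, and this dependence survives as $\lambda\to0$. It is the origin of the extensive term $2\zeta$ in $A$. In particular the SL(2,C) symmetry, whose local form is the separate conservation of chiral currents used in Ref.~\cite{nguyen}, is anomalous in the present regularization.

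The sum rule alone would allow long-range correlations of alternating sign. To exclude them we prove the following inequality. Let $\beta\ge0$, let $f_1,f_2$ be continuous and non-decreasing on $[-1,1]$, and let $\phi_1,\phi_2$ be bounded non-negative functions on the sphere. Then
\begin{equation}
{\rm Cov}\Big(\overline{\phi_1f_1(n^z)},\ \overline{\phi_2f_2(n^z)}\Big)\ge0 . \label{fkg}
\end{equation}
We represent the liquid as a mixture of Gaussian fields and apply the FKG inequality to the mixing variables. This way of treating Gaussian mixtures was used by Sellke \cite{sellke} for random surfaces.

Consider first a finite complex vector $\xi$ whose probability density is proportional to
\begin{equation}
\prod_j\int\nu_j(dt_j)\,e^{-t_j|\ell_j\xi|^2}. \label{mix}
\end{equation}
Here the $\nu_j$ are $\sigma$-finite positive measures on $[0,\infty)$ and the $\ell_j$ are linear forms. We assume that the forms include all coordinates of $\xi$, and that $t_j>0$ for these. We claim that any two bounded non-increasing functions $p(|\ell\xi|)$ and $p'(|\ell'\xi|)$, with arbitrary linear forms $\ell,\ell'$, have a non-negative covariance.

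At fixed $t$ the vector $\xi$ is a circular Gaussian with covariance $C=(\sum_jt_j\ell_j^\dagger\ell_j)^{-1}$. Thus $\ell'\xi$ is a multiple of $\ell\xi$ plus an independent circular Gaussian. The convolution of two radially non-increasing functions is radially non-increasing. The mean of $p'$ at given $\ell\xi$ is therefore a non-increasing function of $|\ell\xi|$, and by Chebyshev's inequality the covariance at fixed $t$ is non-negative.

The variables $t$ have a density proportional to $\det C$ with respect to $\prod\nu_j$, and
\[
\frac{\partial^2\ln\det C}{\partial t_j\,\partial t_k}=|\ell_jC\ell_k^\dagger|^2\ge0,\qquad
\frac{\partial(\ell C\ell^\dagger)}{\partial t_j}=-|\ell C\ell_j^\dagger|^2\le0 .
\]
The first relation is the hypothesis of the FKG inequality \cite{fkg}, which states that bounded non-decreasing functions of $t$ then have a non-negative covariance. The second relation shows that the means of $p$ and $p'$ at fixed $t$ are such functions. The total covariance is the sum of the two contributions, and the claim follows.

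We reduce the liquid to the form (\ref{mix}) in three steps. First, insert in ${\cal Z}$ the factor $e^{-\alpha(X+|w_0|^2)}$ with $\alpha>0$. Then $w_0$ becomes Gaussian and, by (\ref{scale}), $e^{-|r|^2}$ in (\ref{poisson}) is replaced by $e^{-\alpha|r|^2}$. Up to a constant, the remaining weight is
\[
\exp\big[-\overline{\Psi(|w|^2)}\,\big]\le1,\qquad \Psi(s)=A\ln(1+s)+\frac{2\beta s}{1+s}.
\]
Because
\[
\frac{e^{-\alpha|r|^2}}{\pi|r|^2}=\int_0^{1/\alpha}\frac{ds}{s}\,\frac{e^{-|r|^2/s}}{\pi s},
\]
the $r_i$ may be regarded as independent circular Gaussians with variances $s_i$. The pairs $(b_i,s_i)$ form a Poisson process of intensity $\zeta\,d\sigma\,ds/s$ on $s<1/\alpha$.

Second, divide the sphere into finitely many cells of positive area, and move all poles in a cell to one point of it. The total residues of the cells are independent. Each is a Gaussian with a random variance $\sum s_i$, which is positive and finite. Together with $w_0$ they form a vector $\xi$ with a density of the form (\ref{mix}), and $w(z)$ is linear in $\xi$.

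Third, replace $\overline{\Psi(|w|^2)}$ by $J^{-1}\sum_{j=1}^J\Psi(|w(z_j)|^2)$. The form (\ref{mix}) is preserved, since
\[
e^{-\Psi(s)/J}=e^{-2\beta/J}\sum_{k\ge0}\frac{(2\beta/J)^k}{k!}\,(1+s)^{-k-A/J}
\]
is the Laplace transform of a positive measure. As $n^z$ decreases with $|w|$, the claim applies to $f_1(n^z(z))$ and $f_2(n^z(z'))$. Integrating with $\phi_1(z)\phi_2(z')$ gives (\ref{fkg}) for the approximate ensemble.

It remains to undo the three steps in reverse order. Choose the $z_j$ independently from $\sigma$. By the law of large numbers and Fubini's theorem, for almost every such sequence the sums converge to $\overline\Psi$ for almost every $\xi$. When the cells shrink, $w$ is recovered in $L^1$, because $\sum|r_i|<\infty$ and $b\mapsto g(\cdot,b)$ is bounded and continuous as a map into $L^1$. In both limits the weight and the observables are bounded. The limit $\alpha\to0$ is justified by ${\cal Z}[1]<\infty$. This proves (\ref{fkg}).

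At $H=0$ we have $G=3\langle n^z({\bf x})n^z({\bf y})\rangle$ and $\langle n^z\rangle=0$. Thus (\ref{fkg}) gives $G\ge0$, and the proof of (\ref{chi}) is complete. The correlations are absolutely integrable, uniformly in $V$. For any region $\Omega$ it follows that
\begin{equation}
\Big\langle\Big|\frac1{|\Omega|}\int_\Omega d^2x\,{\bf n}\Big|^2\Big\rangle\le\frac{4\pi}{m^2|\Omega|},
\end{equation}
so the liquid is disordered on every scale large compared with $m^{-1}$.

We can now treat a finite Zeeman coupling. Recall that $u=\chi H=2\beta/A$. With $F=1$, the identity (\ref{ward}) becomes the exact relation
\begin{equation}
M=\frac u2\,\big\langle\overline{1-(n^z)^2}\big\rangle . \label{eos}
\end{equation}
Hence $M\le u(1-M^2)/2$, which is the upper bound in (\ref{M1}).

For $F=\overline{f(n^z)}$, equations (\ref{ward}) and (\ref{eos}), and differentiation of the Zeeman factor, give
\[
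\langle DF\rangle={\rm Cov}\big(F,\ A\,\overline{n^z}+\beta\,\overline{(n^z)^2}\,\big),\qquad
\partial_u\langle F\rangle=\frac A2\,{\rm Cov}\big(F,\overline{n^z}\big).
\]
Let $f$ be non-decreasing. Both functions $2n\pm n^2$ are non-decreasing on $[-1,1]$, so (\ref{fkg}) implies $|{\rm Cov}(F,\overline{(n^z)^2})|\le2\,{\rm Cov}(F,\overline{n^z})$. Therefore
\begin{equation}
2(1-u)\,\partial_u\langle F\rangle\le\langle DF\rangle\le2(1+u)\,\partial_u\langle F\rangle . \label{diff}
\end{equation}

Apply this to $F_t=\overline{f_t(n^z)}$, where $f_t(n)=(n+\tanh t)/(1+n\tanh t)$. These functions increase with $n$ and satisfy $\partial_tF_t=DF_t$. Fix $u_0$ and put $t(u)=\frac12\ln(1+u)$. The right-hand inequality in (\ref{diff}) says that $\langle F_{t(u_0)-t(u)}\rangle$, evaluated in the field $u$, does not decrease with $u$. At $u=u_0$ it equals $M(u_0)$. At $u=0$, where $n^z$ is uniformly distributed, it equals
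\[
\frac12\int_{-1}^1f_t(n)\,dn=\coth t-\frac{t}{\sinh^2t}=\Phi(u_0),\qquad t=t(u_0).
\]
This is the lower bound in (\ref{M1}). The same argument with $t(u)=-\frac12\ln(1-u)$ and the left-hand inequality gives (\ref{M2}).

In a strong field the bounds place $1-M$ between $1/u$ and $(2\ln u)/u$, to leading order. In a weak field and a large system, (\ref{chi}) and (\ref{q}) give, with logarithmic accuracy,
\begin{equation}
M\simeq\frac{H}{3q}\,\ln\frac{1}{q\lambda^2}.
\end{equation}
This law contains no adjustable coefficient. The mean-field curve of Ref.~\cite{rodriguez} has the form of the upper bound in (\ref{M1}), with $u$ replaced by $H/q$. Its initial slope $1/2q$ differs from ours both in the coefficient and by the logarithm.

Let us finally discuss the range of these results. They are exact for the ensemble (\ref{Z}) in the limit $\lambda\to0$. The use of this ensemble for electrons rests on physical estimates, which we have not tried to prove. As in Ref.~\cite{gkt}, one needs $T\ll2\pi\rho_s$, where $\rho_s$ is the stiffness, a temperature high enough for quantum fluctuations to be negligible, and $m\lambda\ll1$. The Coulomb and Zeeman energies have been evaluated on undistorted Skyrmions. This is consistent for the former, since by (\ref{energy}) even the smallest Skyrmions have a Coulomb energy of order $T$. For the latter it requires $uT\ll\rho_s$. We have taken $\lambda\to0$ before $V\to\infty$ and have not shown that these two limits commute. We have also proved only that the correlations are integrable, not that they decay exponentially.

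In summary, the Dirac fermions describe the density of the Skyrmion liquid with logarithmic accuracy, but its magnetic properties depend on the Coulomb energy of the smallest Skyrmions. When this energy is kept, the liquid is an isotropic paramagnet with positive spin correlations and $\chi=4\pi/m^2$.

\end{document}
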